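\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\ot{\otimes}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ann{\operatorname{Ann}}
\def\diag{\operatorname{diag}}
\def\GL{\operatorname{GL}}
\def\Z{\mathbb Z}

\title[Hopf actions as cocycle deformations]{Semisimple Hopf actions on skew polynomial rings as cocycle deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the linear inner faithful actions of semisimple Hopf algebras on skew polynomial rings, in any number of variables and for arbitrary parameters. The dual Hopf algebra is always a quotient of a cocycle deformation of the function algebra of a finite linear group. To see this we untwist the coaction by a bi-Galois object and apply a theorem of Motzkin and Taussky on pencils of matrices. We deduce a Shephard--Todd--Chevalley theorem for all these actions. We also prove that a finite group which grades a quantum torus faithfully is metabelian, and so disprove a conjecture of Artamonov.
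\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A basic problem of noncommutative invariant theory is to find the semisimple Hopf algebras $H$ that act inner faithfully on a skew polynomial ring
$$A=k_q[x_1,\dots,x_n],\qquad x_ix_j=q_{ij}x_jx_i,$$
over an algebraically closed field of characteristic zero. Only group algebras occur when $A$ is commutative \cite{EW1}, when the parameters are generic \cite{CWZ}, and when their torsion is prime to $(\dim H)!$ \cite{EW2}. In the remaining cases there are many other actions. The linear ones with trivial homological determinant were classified for $n=2$ in \cite{CKWZ}, further families were constructed in \cite{FKMW, KKZ2, Pa}, and group gradings are studied in \cite{BR}. Here we solve the problem for all linear actions, with no restriction on $n$, $q$ or $\dim H$. The answer is that $H^*$ is a quotient of a cocycle deformation of the algebra of functions on a finite group $\Gamma\subset\GL_n(k)$, and that the action is obtained by deforming the action of $\Gamma$. It was known that twisted group algebras act on twisted polynomial rings; see the remark of J.~Zhang in \cite[Section 5]{CE}. What is new is the converse.

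Two further questions can be settled. The first is when $A^H$ is Artin--Schelter regular. For group algebras this was answered in \cite{KKZ1}, and the resulting groups were related to classical reflection groups in \cite{BB}. We give a criterion for every semisimple $H$. When it holds, $A^H$ is a skew polynomial ring whose generators have the degrees of a complex reflection group of order $\dim H$. In particular the product of these degrees is $\dim H$, as conjectured in \cite{FKMW}. The second is the conjecture of Artamonov that every finite dimensional Hopf algebra acts inner faithfully on a quantum torus (\cite[Conjecture 0.1]{Ar}, see also \cite[Introduction]{CE}). We show that it fails for the function algebra of any finite group which is not metabelian, although all these Hopf algebras act on central division algebras \cite{CE}. This last result does not assume that the action is linear. We do not classify nonlinear actions in general.

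The description of $\Gamma$ by translates of a Hopf ideal in Section \ref{s3} draws on the paper \cite{GM} of Grunenfelder and Mastnak. Following Masuoka \cite{Ma}, they translate a Hopf ideal by the characters of a Hopf subalgebra, recognize the quotients as bi-Galois objects, and conclude from \cite{Sch1} that all members of a family of Hopf algebras are cocycle deformations of the simplest one. For a quantum linear space their bi-Galois objects are, up to a smash product with a group, the fibres $A/(x_i^\ell-f_i)$ of a skew polynomial ring. We use modules over these fibres to untwist an unknown coaction. When the character moves along a line, the untwisted matrix coefficients form a pencil of diagonalizable matrices, and so they commute by \cite{MT}. We also take from \cite{EW1} the idea of tensoring points with $H^*$-modules, and from \cite{CEW, EW2} the reduction modulo primes.

Section \ref{s1} contains the preliminaries on coactions, deformations and pencils. In Section \ref{s2} we find the relations among the matrix coefficients of a coaction (Theorem \ref{relations}). They lead in Section \ref{s3} to the classification (Theorems \ref{main1} and \ref{main2}). Rings of invariants are treated in Section \ref{s4} (Theorem \ref{STC}), and Artamonov's conjecture in Section \ref{s5} (Theorem \ref{gradings}), which can be read independently. Section \ref{s6} gives examples. Example \ref{ex1} displays all the data of the classification for two anticommuting variables.

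\section{Skew polynomial rings and cocycle deformations}\label{s1}

The field $k$ is algebraically closed, and has characteristic zero unless we say otherwise. The parameters satisfy $q_{ii}=1=q_{ij}q_{ji}$. We regard $q$ as an alternating bicharacter on $\Z^n=\bigoplus\Z e_i$.

\subsection{Actions and coactions}
Let $H$ be a finite dimensional Hopf algebra and $K=H^*$. An $H$-module algebra structure on $A$ is \emph{linear} if it preserves the grading by degree. It is then given by a coaction
$$\rho\colon A\to A\ot K,\qquad \rho(x_i)=\sum_a x_a\ot u_{ai},\qquad \Delta(u_{ai})=\sum_b u_{ab}\ot u_{bi}.$$
The action is \emph{inner faithful} if no nonzero Hopf ideal of $H$ annihilates $A$. For a linear action this means that the $u_{ai}$ generate the algebra $K$.

If $M$ is an $A$-module and $W$ a finite dimensional $K$-module, then $M\ot W$ is an $A$-module through $\rho$. This is an action of the tensor category of $K$-modules, so that
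$$\Hom_A(M\ot W,M')\cong\Hom_A(M,M'\ot W^*).$$

We shall use the following theorem: if $K$ is semisimple, the Jacobson radical of a finite dimensional $H$-module algebra is $H$-stable. It is due to Linchenko \cite{Li} in characteristic zero and to Skryabin \cite{Sk1} in general.

\begin{Lemma}\label{ss}
Let $k$ have any characteristic and let $K$ be semisimple. If $M$ is a finite dimensional semisimple $A$-module, then $M\ot W$ is semisimple.
\end{Lemma}

\begin{proof}
The ideal $\mathfrak a=\rho^{-1}(\Ann M\ot K)$ has finite codimension, annihilates $M\ot W$, and is the largest $H$-stable ideal contained in $\Ann M$. The radical of $A/\mathfrak a$ is $H$-stable and annihilates $M$. Hence it is zero.
\end{proof}

\subsection{Deformed linear groups}\label{deformed}
The group $\mu$ of roots of unity is divisible, so we can fix a decomposition $k^\times=\mu\times\Theta$. The group $\Theta$ is uniquely divisible. Write $q=q'q''$ accordingly. The main case is $q''=1$.

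Let $\Lambda$ be the quotient of $\Z^n$ by the radical of $q'$. It is finite. By decomposing it into cyclic groups, choose a bicharacter $\sigma$ on $\Lambda$ with
$$\sigma(\alpha,\beta)\sigma(\beta,\alpha)^{-1}=q'(\alpha,\beta).$$
Let $E$ be the twisted group algebra with basis $w_\alpha$, $\alpha\in\Lambda$, and product $w_\alpha w_\beta=\sigma(\alpha,\beta)w_{\alpha+\beta}$. Since $q'$ is nondegenerate on $\Lambda$, we have $E=\End U$ for a vector space $U$. The elements $w_i=w_{e_i}$ satisfy $w_iw_j=q'_{ij}w_jw_i$. If the $q_{ij}$ are roots of unity, these definitions also make sense in characteristic $p$, and $|\Lambda|$ is then prime to $p$.

Embed $T=\Hom(\Lambda,k^\times)$ in $\GL_n(k)$ by $t\mapsto\diag(t(e_i))$. It acts on $E$ by $\theta_t(w_\alpha)=t(\alpha)w_\alpha$. Each $\theta_t$ is conjugation by exactly one basis element $w_\alpha$, which we denote by $w(t)$.

\begin{Definition}
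A finite group $\Gamma\subset\GL_n(k)$ is admissible if it contains $T$ and every $\gamma\in\Gamma$ satisfies
\begin{equation}\label{adm}
\gamma_{ai}\gamma_{bj}\ne0\ \Longrightarrow\ q''_{ab}=q''_{ij}.
\end{equation}
\end{Definition}

Let $P$ be the vector space $k[z_1,\dots,z_n]$ with the product
$$z^\alpha z^\beta=q''(\alpha,\beta)^{1/2}z^{\alpha+\beta},$$
where the root is taken in $\Theta$. Let an admissible group $\Gamma$ act on $k[z_1,\dots,z_n]$ in the usual way, with $\gamma z_i=\sum_a\gamma_{ai}z_a$. If $z^{\alpha'}$ occurs in $\gamma z^\alpha$ and $z^{\beta'}$ occurs in $\gamma z^\beta$, then $q''(\alpha',\beta')=q''(\alpha,\beta)$ by \eqref{adm}. So $\Gamma$ acts by automorphisms of $P$. Twisting the product of $P$ by $\sigma$ gives the algebra $A$, with $x_i=z_i$.

A function $f\in k^\Gamma$ has \emph{bidegree} $(\alpha,\beta)\in\Lambda\times\Lambda$ if $f(t\gamma t')=t(\alpha)t'(\beta)f(\gamma)$ for $t,t'\in T$. The cocycle deformation $(k^\Gamma)^\sigma$ is the coalgebra $k^\Gamma$ with the product
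$$f*f'=\sigma(\alpha,\alpha')^{-1}\sigma(\beta,\beta')ff'.$$
The coaction of $k^\Gamma$ on $P$ makes $A$ a comodule algebra over $(k^\Gamma)^\sigma$. Thus the dual Hopf algebra $H(\Gamma)$ acts linearly and faithfully on $A$. It is the algebra $k\Gamma$ with a twisted coproduct.

\subsection{The bi-Galois object}
Let $L$ be the space $k^\Gamma$ with the product $\sigma(\beta,\beta')ff'$. The group $\Gamma$ acts on $L$ by the automorphisms $(gf)(\gamma)=f(g^{-1}\gamma)$. Right translations make $L$ an $H(\Gamma)$-module algebra, and $H(\Gamma)=\End_\Gamma L$. This is the bi-Galois object of the cocycle $\sigma$ \cite{Sch1}, and it has the following standard properties.
\begin{itemize}
\item[(G1)] The map from $L\ot L$ to the space of functions $\Gamma\to L$, given by $a\ot b\mapsto(g\mapsto a\cdot gb)$, is bijective. Every $\Gamma$-equivariant left or right $L$-module is a direct sum of copies of $L$.
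\item[(G2)] The two maps $H(\Gamma)\ot L\to\End L$ which send $h\ot b$ to $\psi\mapsto h(\psi)b$ and to $\psi\mapsto bh(\psi)$ are bijective.
\end{itemize}
The coaction gives an isomorphism of $H(\Gamma)$-module algebras
\begin{equation}\label{cotensor}
A\cong(P\ot L)^\Gamma ,
\end{equation}
where $H(\Gamma)$ acts on the factor $L$.

Sending $f$ of bidegree $(\alpha,\beta)$ to $fw_\beta$ identifies $L$ with the algebra of functions $\varphi\colon\Gamma\to E$ such that $\varphi(\gamma t)=\theta_t\varphi(\gamma)$ for $t\in T$. Put $w(g)=0$ for $g\notin T$, and
$$L_g=\{\varphi\in L\mid \varphi(\gamma)\in k\,w(\gamma^{-1}g^{-1}\gamma)\ \text{for all}\ \gamma\}.$$
Restricting to each coset $\gamma T$, one sees that $L=\bigoplus_{g\in\Gamma}L_g$ is an algebra grading with $L_1=k^{\Gamma/T}$ and $g'L_g=L_{g'gg'^{-1}}$, and that
\begin{equation}\label{MU}
\varphi\psi=(g\psi)\varphi\qquad(\varphi\in L_g,\ \psi\in L).
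\end{equation}
This is the Miyashita--Ulbrich grading.

\begin{Definition}
An admissible pair $(\Gamma,I)$ consists of an admissible group $\Gamma$ and a $\Gamma$-stable graded subalgebra $I\subset L$ with $I\cap L_1=k$.
\end{Definition}

\begin{Lemma}\label{pairs}
If $(\Gamma,I)$ is an admissible pair, there is a subgroup $N\subset T$, normal in $\Gamma$, such that $I=\bigoplus_{g\in N}k\varphi_g$ with invertible $\varphi_g\in L_g$.
\end{Lemma}

\begin{proof}
Let $0\ne\varphi\in I\cap L_g$. The nonzero values of $\varphi$ are invertible, so $\varphi^{|\Gamma|}$ is a nonzero element of $I\cap L_1=k$. Hence $\varphi$ is invertible and $I\cap L_g=k\varphi$. As $\varphi(1)\ne0$, we have $g\in T$. The degrees which occur form a subgroup, and it is normal because $I$ is $\Gamma$-stable.
\end{proof}

Evaluation at $1$ identifies $I$ with $\bigoplus_{t\in N}kw(t)\subset E$. So to give $I$ is to give $N$ and an action of $\Gamma$ on this algebra such that $g\cdot w(t)\in kw(gtg^{-1})$ and each $t\in T$ acts as $\theta_t^{-1}$. The embedding in $L$ sends $e$ to the function $\gamma\mapsto\gamma^{-1}\cdot e$.

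\subsection{Pencils of diagonalizable matrices}
In characteristic zero the next lemma is the theorem of Motzkin and Taussky \cite{MT}. We need it for matrices whose size may exceed the characteristic, so we give a proof.

\begin{Lemma}\label{pencil}
Let $k$ have any characteristic. Let $X,Y$ be square matrices all of whose linear combinations are diagonalizable. Assume that the eigenvalues of $X+sY$ lie in a finite Galois extension of $k(s)$ whose degree is invertible in $k$. Then $XY=YX$.
\end{Lemma}

\begin{proof}
Let $C$ be the smooth projective curve of the extension and $\lambda\in k(C)$ an eigenvalue. Let $c\in C$ lie over $s_0\in k$. Then $\lambda$ is regular at $c$, say with value $\lambda_0$. Choose an eigenvector $v$ which is regular and nonzero at $c$. Since $X+s_0Y$ is diagonalizable, it has a left eigenvector $v^*$ for $\lambda_0$ with $v^*v(c)\ne0$. The identity
$$(\lambda-\lambda_0)\,v^*v=(s-s_0)\,v^*Yv$$
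shows that $\lambda-\lambda_0$ vanishes at $c$ at least to the order of $s-s_0$. This order is invertible in $k$. Hence $\lambda'=d\lambda/ds$ is regular at $c$, and so is $\lambda''=\lambda-s\lambda'$.

Now $\lambda/s$ is an eigenvalue of $Y+s^{-1}X$, and its derivative with respect to $s^{-1}$ is $\lambda''$. By the same argument $\lambda''$ and $\lambda'=\lambda/s-\lambda''/s$ are regular over $s=\infty$. So both are constant, and $\lambda=\lambda''+s\lambda'$ is a polynomial of degree at most one.

Let $\lambda_1,\dots,\lambda_m$ be the distinct eigenvalues. Then $\prod_r(X+sY-\lambda_r)=0$, because this holds at each $s_0\in k$. So $X+sY=\sum_r\lambda_r\Pi_r$, with spectral projections $\Pi_r$ over $k(s)$. Over $k[[s-s_0]]$ the underlying module splits into one summand for each eigenvalue $\lambda_0$ of $X+s_0Y$. On this summand $X+sY\equiv\lambda_0$ modulo $s-s_0$. There $\Pi_r$ is zero if $\lambda_r(s_0)\ne\lambda_0$. Otherwise it is the product of the operators
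$$(X+sY-\lambda_{r'})/(\lambda_r-\lambda_{r'}),\qquad r'\ne r,\quad \lambda_{r'}(s_0)=\lambda_0 .$$
Each numerator is divisible by $s-s_0$ and each denominator has a simple zero. So $\Pi_r$ is regular at $s_0$. Interchanging $X$ and $Y$ shows that it is regular at $\infty$. The $\Pi_r$ are therefore constant, and $X$ and $Y$ are linear combinations of them.
\end{proof}

\section{Coactions of semisimple Hopf algebras}\label{s2}

Let a finite dimensional semisimple Hopf algebra $K$ coact linearly on $A$. In this section we prove that
\begin{equation}\label{R}
q_{ab}\,u_{ai}u_{bj}=q_{ij}\,u_{bj}u_{ai}\qquad\text{for all}\ a,b,i,j.
\end{equation}
The multiplicativity of $\rho$ gives only half of these relations.

Until Theorem \ref{relations} we assume that all $q_{ij}^\ell=1$, with $\ell$ invertible in $k$, and we allow any characteristic. For a row vector $v\in k^n$ let $U_v$ be the $A$-module $U$ on which $x_i$ acts as $v_iw_i$. The image of $A$ in $\End U_v$ is a twisted group algebra of a subgroup of $\Lambda$. So $U_v$ is semisimple, and it is simple if no $v_i$ is zero.

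For an $A$-module $M$ define operators on $\Hom_k(U,M)$ by
$$y_i(f)=x_i\,f\,w_i^{-1}.$$

\begin{Lemma}\label{untwist}
The $y_i$ commute, and their joint eigenspace for $v\in k^n$ is $\Hom_A(U_v,M)$. If $M$ is finite dimensional and simple, then either $y_i=0$ or $y_i^\ell$ is a nonzero scalar. In particular, the $y_i$ are diagonalizable if $M$ is finite dimensional and semisimple.
\end{Lemma}

\begin{proof}
The expression $y_iy_j(f)=x_ix_jf(w_iw_j)^{-1}$ is symmetric in $i$ and $j$. The equation $y_i(f)=v_if$ says that $x_if=f\,v_iw_i$. On a simple module the normal element $x_i$ is zero or invertible, and the central elements $x_i^\ell$ and $w_i^\ell$ act by scalars.
\end{proof}

We now untwist the coaction on both sides. Put
$$c_{ai}=w_a\ot u_{ai}\ot w_i^{-1}\in E\ot K\ot E^{op},\qquad c(v,\xi)=\sum_{a,i}v_a\xi_ic_{ai}\quad(v,\xi\in k^n).$$
The relations of $E$ give
\begin{equation}\label{comm}
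[c_{ai},c_{bj}]=w_aw_b\ot\bigl(u_{ai}u_{bj}-q_{ab}^{-1}q_{ij}u_{bj}u_{ai}\bigr)\ot(w_iw_j)^{-1}.
\end{equation}
So \eqref{R} holds exactly when the $c_{ai}$ commute.

For a $K$-module $W$ the algebra $E\ot K\ot E^{op}$ acts on $\Hom_k(U,U\ot W)$, faithfully if $W=K$. The element $\sum_av_ac_{ai}$ acts as the operator $y_i$ of the $A$-module $U_v\ot W$. Lemmas \ref{ss} and \ref{untwist} therefore give the following.

\begin{Lemma}\label{diag}
Every $c(v,\xi)$ is diagonalizable, and $[c(v,\xi),c(v,\xi')]=0$.
\end{Lemma}

\begin{Proposition}\label{modp}
If the $q_{ij}$ are roots of unity and $k$ has characteristic $p>\max(2,\dim K)$, then \eqref{R} holds.
\end{Proposition}

\begin{proof}
It is enough to work on $\Hom_k(U,U\ot W)$ for a simple module $W$. Its dimension $d$ satisfies $d^2\le\dim K<p$. Fix $v,v',\xi$, where $v$ has no zero coordinate. We claim that Lemma \ref{pencil} applies to $X=c(v,\xi)$ and $Y=c(v',\xi)$. By Lemma \ref{diag} only the condition on the eigenvalues has to be checked.

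Extend scalars to an algebraic closure of $k(s)$, and consider the simple module $M=U_{v+sv'}$. The module $M\ot W$ is semisimple. If $M'$ is a simple summand, then $M$ embeds in $M'\ot W^*$, so $\dim M'\ge(\dim M)/d$. Hence $M\ot W$ has length at most $d^2$. By Lemma \ref{untwist}, the matrix $y_i^\ell$ of this module is diagonalizable with at most $d^2$ distinct eigenvalues. It is defined over $k(s)$, and its minimal polynomial is separable of degree less than $p$. So the splitting field has degree prime to $p$. Adjoin the $\ell$-th roots of all the eigenvalues, for all $i$. We obtain a Galois extension of $k(s)$ of degree prime to $p$. It contains the eigenvalues of the commuting operators $y_i$, and hence those of $X+sY=\sum_i\xi_iy_i$. This proves the claim.

Thus $[c(v,\xi),c(v',\xi)]=0$ for a dense set of $v$, and so for all $v$. Consider the multilinear expression $[c(v,\xi),c(v',\xi')]$. We have just seen that it changes sign when $\xi$ and $\xi'$ are interchanged. By Lemma \ref{diag} it changes sign when $v$ and $v'$ are interchanged. Being a commutator, it also changes sign when both interchanges are made. As $p\ne2$, it is zero. Now apply \eqref{comm}.
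\end{proof}

We return to characteristic zero and arbitrary $q$.

\begin{Theorem}\label{relations}
The matrix coefficients of a linear coaction of a finite dimensional semisimple Hopf algebra on $k_q[x_1,\dots,x_n]$ satisfy \eqref{R}.
\end{Theorem}

\begin{proof}
Fix a basis of $K$. Let $\mathcal O\subset k$ be the ring generated by the $q_{ij}$, the inverse of $(2\dim K)!$, the structure constants of $K$, and the coordinates of the $u_{ai}$ and of an integral with counit $1$. It is finitely generated. So its residue fields at maximal ideals $\mathfrak m$ are finite, and the intersection of these ideals is zero.

Over the algebraic closure of $\mathcal O/\mathfrak m$ we obtain a Hopf algebra, semisimple by Maschke's theorem, which coacts linearly on a skew polynomial ring whose parameters are roots of unity. By Proposition \ref{modp} the relations \eqref{R} hold modulo every $\mathfrak m$. Hence they hold in $K$.
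\end{proof}

\begin{Corollary}\label{torsion}
Suppose that the $u_{ai}$ generate $K$. If $u_{ai}u_{bj}\ne0$, then $q''_{ab}=q''_{ij}$. Consequently \eqref{R} also holds for $q'$, and the same matrix $(u_{ai})$ defines a coaction on $k_{q'}[x_1,\dots,x_n]$.
\end{Corollary}

\begin{proof}
Choose a simple $K$-module on which $u_{ai}u_{bj}$ is nonzero. By \eqref{R} the kernels of $u_{ai}$ and $u_{bj}$ are submodules, so both operators are invertible. Taking determinants in \eqref{R} shows that $q_{ij}/q_{ab}$ is a root of unity. This is the first assertion, and \eqref{R} for $q'$ follows. These relations say that the map $x_i\ot x_j\mapsto q'_{ij}x_j\ot x_i$ is colinear. So the defining relations of $k_{q'}[x_1,\dots,x_n]$ span a subcomodule.
\end{proof}

\section{Main Results}\label{s3}

From now on $H$ is a semisimple Hopf algebra. By the theorem of Larson and Radford, $K=H^*$ is semisimple too.

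\begin{Theorem}\label{main1}
Let $H$ act linearly and inner faithfully on $A=k_q[x_1,\dots,x_n]$. Then there is an admissible group $\Gamma$ such that:
\begin{enumerate}
\item $H^*$ is a quotient Hopf algebra of the cocycle deformation $(k^\Gamma)^\sigma$, and the action of $H\subset H(\Gamma)$ on $A$ is the restriction of that of $H(\Gamma)$;
\item $L^H\cap L_1=k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Section \ref{s2} to the coaction on $A'=k_{q'}[x_1,\dots,x_n]$ given by Corollary \ref{torsion}. The $c_{ai}$ commute by \eqref{comm}, and are diagonalizable by Lemma \ref{diag}. So they generate the algebra $k^\Gamma$ of functions on a finite set $\Gamma$ of $n\times n$ matrices, on which they are the coordinate functions. Lemma \ref{untwist} shows that
\begin{equation}\label{orbit}
v\Gamma=\{v'\in k^n\mid\Hom_{A'}(U_{v'},U_v\ot K)\ne0\}\qquad(v\in k^n).
\end{equation}

We first prove that $\Gamma$ is an admissible group. The matrix $(c_{ai})$ is the product of the invertible matrix $(u_{ai})$ with two invertible diagonal matrices. It is therefore invertible over the finite dimensional subalgebra $k^\Gamma$, and so $\Gamma\subset\GL_n(k)$. For the trivial $K$-module, $c_{ai}$ acts on $\End U=E$ as $\delta_{ai}$ times conjugation by $w_a$. The joint eigenvalues are the elements of $T$, so $T\subset\Gamma$.

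Let $\gamma,\gamma'\in\Gamma$, and let $v$ be such that $v\gamma$ has no zero coordinate. By \eqref{orbit} the simple module $U_{v\gamma}$ embeds in $U_v\ot K$, and there is a nonzero map
$$U_{v\gamma\gamma'}\longrightarrow U_{v\gamma}\ot K\subset U_v\ot(K\ot K).$$
The $K$-module $K\ot K$ is free, so $v\gamma\gamma'\in v\Gamma$. This holds for a dense set of $v$ and $\Gamma$ is finite. Hence $\gamma\gamma'\in\Gamma$, and $\Gamma$ is a group. If $\gamma_{ai}\gamma_{bj}\ne0$, then $c_{ai}c_{bj}\ne0$ and so $u_{ai}u_{bj}\ne0$. Thus \eqref{adm} follows from Corollary \ref{torsion}.

The function $c_{ai}$ has bidegree $(e_a,e_i)$. So every $f\in k^\Gamma$ of bidegree $(\alpha,\beta)$ has the form
$$f=w_\alpha\ot\pi(f)\ot w_\beta^{-1}.$$
This defines a linear map $\pi\colon k^\Gamma\to K$ which is injective in each bidegree. Multiplying two such expressions gives
$$\pi(ff')=\sigma(\alpha,\alpha')\sigma(\beta,\beta')^{-1}\pi(f)\pi(f').$$
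Hence $\pi\colon(k^\Gamma)^\sigma\to K$ is an algebra map. It sends the generators $c_{ai}$ to the generators $u_{ai}$. So it is a surjective Hopf algebra map, and it carries the coaction of \ref{deformed} to $\rho$. This proves (1).

The algebra $L^H\cap L_1$ is a $\Gamma$-stable subalgebra of $k^{\Gamma/T}$, so it is $k^{\Gamma/\Gamma'}$ for a subgroup $\Gamma'\supset T$. The characteristic function $f$ of $\Gamma'$ is $H$-invariant, which implies $\pi(f)=f(1)1=\pi(1)$. Both $f$ and $1$ have bidegree $(0,0)$. Hence $f=1$ and $\Gamma'=\Gamma$.
\end{proof}

\begin{Remark}{\rm
The elements of $T$ are characters of $(k^\Gamma)^\sigma$. In the notation of \cite{GM}, the injectivity of $\pi$ in each bidegree says that the translates $t*(\ker\pi)*t'$, for $t,t'\in T$, intersect in zero. For the role of the double cosets of $T$ in the representation theory of such deformations, see \cite{EG, BY}.}
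\end{Remark}

It remains to describe the Hopf subalgebras which occur. The argument is a concrete form of the Galois correspondence of \cite{Sch2}, and the algebras $I$ are of the type classified in \cite{Da}. For an admissible pair put
$$H(\Gamma,I)=\{h\in H(\Gamma)\mid h(\psi\varphi)=h(\psi)\varphi\ \text{for all}\ \psi\in L,\ \varphi\in I\}.$$

\begin{Theorem}\label{main2}
Let $A=k_q[x_1,\dots,x_n]$.
\begin{enumerate}
\item For every admissible pair, $H(\Gamma,I)$ is a semisimple Hopf algebra of dimension $|\Gamma|/|N|$. It acts linearly and faithfully on $A$, with ring of invariants $(P\ot I)^\Gamma$.
\item Every linear inner faithful action of a semisimple Hopf algebra on $A$ is of this form.
\end{enumerate}
\end{Theorem}

\begin{proof}
For any Hopf subalgebra $H\subset H(\Gamma)$, the $H$-module $L$ is free by the Nichols--Zoeller theorem. Hence
\begin{equation}\label{dim}
\dim L^H=|\Gamma|/\dim H .
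\end{equation}

(1) Clearly $H=H(\Gamma,I)$ is a subalgebra. Since $H(\Gamma)$ commutes with $\Gamma$, formula \eqref{MU} shows that $H$ is also defined by the condition $h(\varphi\psi)=\varphi h(\psi)$. By (G2) the two conditions read
$$h_1\ot h_2(\varphi)=h\ot\varphi\qquad\text{and}\qquad h_1(\varphi)\ot h_2=\varphi\ot h\qquad(\varphi\in I).$$
By coassociativity the first gives $\Delta H\subset H(\Gamma)\ot H$, and the second gives $\Delta H\subset H\ot H(\Gamma)$. So $H$ is a Hopf subalgebra of $H(\Gamma)$, and hence semisimple.

By Lemma \ref{pairs} the graded $I$-module $L$ is free. Thus $\End_I(L)$ is a $\Gamma$-equivariant left $L$-module of dimension $|\Gamma|^2/|N|$. By (G1) its space of invariants $H$ has dimension $|\Gamma|/|N|$. Now $I\subset L^H$, and equality holds by \eqref{dim}. The formula for $A^H$ follows from \eqref{cotensor}.

(2) Take $\Gamma$ from Theorem \ref{main1} and put $I=L^H$. This is a $\Gamma$-stable subalgebra with $I\cap L_1=k$. We show that it is graded. The bijection in (G1) is $H$-linear. So for $g\in\Gamma$ there is an $H$-invariant tensor $\sum_r a_r\ot b_r$ with $\sum_r a_r\cdot g'b_r=\delta_{g,g'}$ for all $g'$. By \eqref{MU}, the map $\varphi\mapsto\sum_r a_r\varphi b_r$ is the projection onto $L_g$. It sends $H$-invariants to $H$-invariants, as required.

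So $(\Gamma,I)$ is an admissible pair. We have $H\subset H(\Gamma,I)$, and the dimensions agree by \eqref{dim}.
\end{proof}

\begin{Corollary}
For a semisimple Hopf algebra $H$ the following are equivalent:
\begin{enumerate}
\item $H$ acts linearly and inner faithfully on a skew polynomial ring;
\item $H$ acts in this way on a skew polynomial ring whose parameters are roots of unity;
\item $H^*$ is a quotient of a cocycle deformation of $k^\Gamma$, where $\Gamma$ is a finite group and the cocycle is pulled back from $k^T$ for an abelian subgroup $T$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{main1}. Given (3), twist the symmetric algebra of a faithful representation of $\Gamma$ by the cocycle. In a basis of eigenvectors of $T$ the result is a skew polynomial ring as in (2), and $H$ acts faithfully on it.
\end{proof}

\section{About the rings of invariants}\label{s4}

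\subsection{The groups attached to an action}
Let $H=H(\Gamma,I)$, with $I=\bigoplus_{g\in N}k\varphi_g$. The $\varphi_g$ commute up to scalars. Let $N_0$ be the group of those $g\in N$ for which $\varphi_g$ is central in $I$, and put $\bar N=N/N_0$. The algebra $I$ is a product of $|N_0|$ matrix algebras. These are permuted transitively by $\Gamma$, because $L^\Gamma=k$. Fix one of them, $\bar I$. Let $F\subset\Gamma$ be its stabilizer, and $R\subset F$ the kernel of the action on $\bar I$. Then
$$A^H\cong(P\ot\bar I)^F,\qquad [\Gamma:F]=|N_0|,\qquad\dim\bar I=|\bar N|.$$
By \eqref{MU} each $g\in N$ acts on $I$ as conjugation by $\varphi_g$. So $N\subset F$ and $R\cap N=N_0$.

A \emph{reflection} is a matrix $r$ of finite order such that $r-1$ has rank one. Suppose that a reflection permutes nontrivially the summands of a direct sum decomposition of $k^n$. A cycle of $m$ summands of dimension $d$ contributes at least $(m-1)d$ to the rank of $r-1$. So $r$ interchanges two summands of dimension one, is the identity on the others, and has order two.

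\begin{Lemma}\label{trace}
A reflection $r\in F$ which is not in $R$ has trace zero on $\bar I$.
\end{Lemma}

\begin{proof}
Write $\bar N$ additively. The algebra $\bar I$ has a basis of units $\varphi_x$, $x\in\bar N$, whose commutators define a nondegenerate alternating pairing on $\bar N$. The element $r$ permutes the lines $k\varphi_x$ and preserves the pairing. For $x$ in the fixed subgroup $\bar N^r$ we have $r\varphi_x=\nu(x)\varphi_x$, where $\nu$ is a character of $\bar N^r$. The trace of $r$ is the sum of the values of $\nu$, so we must show that $\nu\ne1$.

Suppose that $\nu=1$. As $r\notin R$, it acts nontrivially on $\bar N$. So it permutes nontrivially the weight spaces of $N$ in $k^n$. By the observation above $r^2=1$, and the commutators of $r$ with elements of $N$ have the form $\diag(\zeta,\zeta^{-1},1,\dots,1)$ in a suitable fixed basis. Hence $C=(r-1)\bar N$ is a nontrivial cyclic group, on which $r$ acts as $-1$. A cyclic group is isotropic, so $C\subset C^\perp=\bar N^r$. Therefore $C=\{0,c\}$ has order two.

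Choose $x$ with $rx=x+c$. Then $x\notin C^\perp$, so $\varphi_x$ and $\varphi_c$ anticommute. Scale $\varphi_c$ so that $r\varphi_x=\varphi_x\varphi_c$. From $r^2=1$ and $\nu(c)=1$ we get $\varphi_c^2=1$. Then
$$r(\varphi_x^2)=(\varphi_x\varphi_c)^2=-\varphi_x^2 .$$
So $\nu(2x)=-1$, a contradiction.
\end{proof}

\subsection{A Shephard--Todd--Chevalley theorem}
We use the following known fact \cite[Section 3]{KKZ2}. If a semisimple Hopf algebra acts linearly on a noetherian Artin--Schelter regular domain $A$, and $A^H$ is Artin--Schelter regular, then $A$ is a free $A^H$-module.

\begin{Theorem}\label{STC}
Let a semisimple Hopf algebra act linearly and inner faithfully on $A=k_q[x_1,\dots,x_n]$, and write it as $H=H(\Gamma,I)$. The following are equivalent:
\begin{enumerate}
\item $A^H$ is Artin--Schelter regular;
\item $A$ is a free right $A^H$-module;
\item $R$ is generated by reflections and $F=RN$;
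\item $A^H$ is a skew polynomial ring on $n$ homogeneous generators.
\end{enumerate}
In this case the degrees of the generators are the degrees of the reflection group $R$, and their product is $|R|=\dim H$.
\end{Theorem}

\begin{proof}
The implication (4)$\Rightarrow$(1) is standard, and (1)$\Rightarrow$(2) was just recalled.

Assume (2). We adapt the classical comparison of Molien series. The category of finite dimensional $\Gamma$-equivariant right $I$-modules is semisimple. Each object $M$ embeds in $M\ot_IL$, which is a sum of copies of $L$ by (G1). By \eqref{cotensor} the graded $A^H$-module $(P\ot M)^\Gamma$ is therefore projective, and hence free.

Let $R_0$ be the subgroup generated by the reflections in $R$. It is normal in $F$. Take for $M$ the module induced from the $F$-equivariant $\bar I$-module $k^{F/R_0}\ot\bar I$. Then $(P\ot M)^\Gamma=P^{R_0}\ot\bar I$. So the quotient $h(s)$ of the Hilbert series of $P^{R_0}\ot\bar I$ by that of $A^H$ has nonnegative integer coefficients, and $h(0)=|\bar N|$.

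As a $\Gamma$-module, $P$ is the ordinary polynomial ring. If $\chi$ is the character of $\bar I$, the two series are therefore
$$\frac1{|R_0|}\sum_{g\in R_0}\frac{\chi(g)}{\det(1-sg)}\qquad\text{and}\qquad\frac1{|F|}\sum_{g\in F}\frac{\chi(g)}{\det(1-sg)} .$$
Only the identity and the reflections contribute poles of order at least $n-1$ at $s=1$. By Lemma \ref{trace} these terms are the same in both sums. Hence
$$h(s)=[F:R_0]+O((1-s)^2).$$
So $h$ is a polynomial with nonnegative coefficients and $h'(1)=0$, which means that it is constant. Thus $[F:R_0]=|\bar N|=[RN:R]$. Since $R_0\subset R\subset RN\subset F$, we obtain (3).

Assume (3). Grade $P$ by the quotient of $\Z^n$ by the radical of $q''$. Two variables have the same degree exactly when their rows in $(q''_{ij})$ agree. By \eqref{adm}, $\Gamma$ permutes the homogeneous components of $\bigoplus_i kz_i$. Suppose that a reflection permutes them nontrivially, say by interchanging $kz_1$ and $kz_2$. Then \eqref{adm} gives $q''_{1b}=q''_{2b}$ for $b>2$, and $q''_{12}=q''_{21}$. As $\Theta$ is torsion free, $q''_{12}=1$. So $z_1$ and $z_2$ have the same degree, which is absurd. Hence $R$ preserves the grading.

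By the classical theorem, $k[z_1,\dots,z_n]^R$ is a polynomial ring on generators $f_1,\dots,f_n$ whose degrees have product $|R|$. The diagonal group $N$ normalizes $R$. So we may choose the $f_i$ to be eigenvectors of $N$ and homogeneous for both gradings. In $P$ they commute up to scalars, and their ordered monomials form a basis of $P^R$.

Now $F/R=\bar N$, so $A^H\cong(P^R\ot\bar I)^{\bar N}$. Each character of $\bar N$ occurs exactly once in $\bar I$, on one of the units $\varphi_x$. Let $\psi_i$ be the unit whose character is inverse to that of $f_i$. The elements $f_i\ot\psi_i$ commute up to scalars, and their ordered monomials form a basis of $A^H$. This proves (4). Finally,
$$\dim H=|\Gamma|/|N|=|F|/|\bar N|=|R|.\qedhere$$
\end{proof}

\section{Gradings of quantum tori}\label{s5}

An action of $k^G$, for a finite group $G$, is a $G$-grading. On a domain it is inner faithful exactly when all homogeneous components are nonzero, and we then call the grading \emph{faithful}. In this section no compatibility with the degree is assumed.

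\begin{Theorem}\label{gradings}
Let $0\le m\le n$ and let $q$ be arbitrary. If a finite group $G$ grades
$$A=k_q[x_1^{\pm1},\dots,x_m^{\pm1},x_{m+1},\dots,x_n]$$
faithfully, then $G$ is metabelian.
\end{Theorem}

\begin{proof}
Choose in each component $A_g$ an element in which some monomial has coefficient $1$. Let $\mathcal O\subset k$ be the ring generated by the coefficients of these elements, the coefficients of the homogeneous components of the generators of $A$, the $q_{ij}$, and $1/|G|$. The $\mathcal O$-span of the monomials is a graded subring. Reduce it modulo a maximal ideal of $\mathcal O$ and extend scalars. The grading remains faithful. So we may assume that $k=\bar{\mathbb F}_p$, where $p$ does not divide $|G|$.

Now the division ring of fractions $D$ of $A$ is finite dimensional over its center $Z$. A Hopf action extends to an artinian ring of fractions \cite[Theorem 2.2]{SV}, so $D$ is $G$-graded. Let $Z_1$ be the center of $D_1$. Conjugation by homogeneous elements gives an action of $G$ on $Z_1$ with fixed field $Z\cap Z_1$. Let $B$ be the kernel of this action. Then the field $Z'=ZZ_1$ is Galois over $Z$ with group $G/B$.

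The group $B$ is abelian, by the following argument from \cite[Section 2]{CE}. By the Skolem--Noether theorem, each $D_b$ with $b\in B$ contains a nonzero element $a_b$ which centralizes $D_1$. These elements span a twisted group algebra of $B$ over $Z_1$. A commutator $c=a_ba_{b'}a_b^{-1}a_{b'}^{-1}$ has norm $1$ over $Z_1$, and a power of $c$ lies in $Z_1$. So $c$ is a root of unity, and hence $c\in k$. Its degree $bb'b^{-1}b'^{-1}$ is therefore $1$.

It remains to show that $G/B$ is abelian. The quantum torus $A^\circ=k_q[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a central localization of $A$. It is an Azumaya algebra over its center, which is the coordinate ring of a torus $X$ with function field $Z$. Let $e\in Z'\ot_ZZ'$ be the separability idempotent, regarded as an element of $D\ot_ZD^{op}=\End_ZD$. For $a\in D_g$ and $z\in Z'$ we have $az=g(z)a$. So $e$ is the identity on $D_g$ for $g\in B$, and zero on the other components. Hence $e$ preserves $A$. Being $Z$-linear, it also preserves $A^\circ$.

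Let $O$ be the local ring of a prime divisor of $X$, let $A_O$ be the corresponding localization of $A^\circ$,  and put $O'=Z'\cap A_O$. Then $O'$ is a finite $O$-algebra with field of fractions $Z'$, and it is a direct summand of the $O$-module $A_O$. The Azumaya property gives $e\in\End_OA_O=A_O\ot_OA_O^{op}$. Therefore
$$e\in(A_O\ot_OA_O^{op})\cap(Z'\ot_ZZ')=O'\ot_OO'.$$
So $O'$ is separable over $O$, and $Z'/Z$ is unramified along every prime divisor of $X$.

By purity of the branch locus, the normalization of $X$ in $Z'$ is a connected \'etale Galois cover with group $G/B$. A connected \'etale Galois cover of a torus, of degree prime to $p$, is an isogeny and has abelian Galois group (see \cite{BS}). Hence $G/B$ is abelian.
\end{proof}

\begin{Corollary}
Artamonov's conjecture is false. The $24$-dimensional commutative Hopf algebra $k^{S_4}$ has no inner faithful action on any quantum torus or skew polynomial ring.
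\end{Corollary}

\section{Examples}\label{s6}

\begin{Example}\label{ex1}{\rm
Let $n=2$ and $x_1x_2=-x_2x_1$. Then $P=k[z_1,z_2]$, $\Lambda=(\Z/2)^2$ and $T=\{\diag(\pm1,\pm1)\}$. We may take $w_1,w_2$ to be anticommuting involutions. Every finite group $\Gamma$ with $T\subset\Gamma\subset\GL_2(k)$ is admissible. The choice $N=1$ gives $H=H(\Gamma)$ and $A^H\cong P^\Gamma$.

Next take $N=\{\pm1\}$. The element $w(-1)$ is a multiple of $w_1w_2$. So $I$ amounts to a character $\eta\colon\Gamma\to\{\pm1\}$ which agrees with the determinant on $T$. Here $N_0=N$ and $F=R=\ker\eta$. Thus
$$\dim H=|\Gamma|/2,\qquad A^H\cong k[z_1,z_2]^{\ker\eta}.$$

For instance, let $H$ be the group algebra of the automorphism $x_1\mapsto x_2$, $x_2\mapsto-x_1$ of order four, a mystic reflection in the sense of \cite{KKZ1}. At this element $c_{11}=c_{22}=0$, while $c_{21}=w_2\ot w_1$ and $c_{12}=-w_1\ot w_2$ are involutions. One finds that $\Gamma$ is the group of the eight signed permutation matrices, and that $\eta$ is the product of the nonzero entries. The group $R$ is generated by the two reflections $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Its degrees $2,2$ are those of $A^H=k[x_1^2+x_2^2,\,x_1x_2]$.

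For a second instance, let $G\subset\operatorname{SL}_2(k)$ be a finite group containing $\diag(i,-i)$, where $i^2=-1$. Take $\Gamma=G\cup iG$ and $\eta=\det$. We obtain a Hopf algebra of dimension $|G|$ whose ring of invariants is the Kleinian singularity of $G$; compare \cite{CKWZ}.}
\end{Example}

\begin{Example}{\rm
Every semidirect product $B\rtimes C$ of finite abelian groups occurs in Theorem \ref{gradings}. Take commuting variables $z_b$ of degree $b\in B$ and commuting variables $y_c$ of degree $c\in C$, and impose $y_cz_b=z_{cbc^{-1}}y_c$. Diagonalizing the action of $C$ on the span of the $z_b$ shows that this faithfully graded algebra is a skew polynomial ring.}
\end{Example}

\begin{Example}{\rm
Theorem \ref{relations} does not extend to infinite dimensional cosemisimple Hopf algebras, even for $q=1$. The vector fields $X=x_1\partial_3$ and $Y=x_2\partial_3$ are commuting nilpotent elements of $\mathfrak{gl}_3$. So the exponential of the Hochschild cocycle $\zeta=X\ot Y-Y\ot X$ is a multiplicative cocycle on $k[\GL_3]$, as in \cite[Section 4]{GM}. The deformed Hopf algebra is cosemisimple, since its coalgebra is unchanged. It is involutive, since the antipode is twisted by $\exp(XY-YX)=1$. It is noncommutative, since $e^{2\zeta}$ acts on $k^3\ot k^3$ as $1+2\zeta$, which does not commute with $\GL_3$.

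On the tensor square of $k[x_1,x_2,x_3]$ we have
$$\zeta^r=(x_1\ot x_2-x_2\ot x_1)^r(\partial_3\ot\partial_3)^r .$$
For $r>0$ its image is killed by the multiplication map. So the twist does not change the product of $k[x_1,x_2,x_3]$, and the deformed Hopf algebra coacts inner faithfully on this commutative ring. This answers \cite[Question 8.4]{BR}. Hecke symmetries with this symmetric algebra are studied in \cite{Sk2}.}
\end{Example}

\end{document}
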